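# Minimal Prescription Spectra in Heavy Quark Decays at N³LL with Exact Final Quark Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** The threshold spectrum of a heavy quark decaying into a massive quark is controlled by a soft function of the recoil. We compute this function at two loops, in closed form and for arbitrary recoil. With the known three-loop cusp anomalous dimension, it gives the N³LL form factor with exact dependence on the final mass, which we invert with the Minimal Prescription. At small recoil the result reproduces the three-loop kinetic mass. At large recoil it reproduces the two-loop shape function times the two-loop heavy quark jet function.

## 1 Introduction

Near threshold, the restriction on real radiation leaves large logarithms at every order of QCD perturbation theory. They exponentiate in Mellin space [1]. The resummed moments have a Landau singularity, which the Minimal Prescription (MP) avoids by a choice of inversion contour [2].

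Di Giustino, Ricciardi and Trentadue [3] applied the MP to the hadronic mass spectrum of $q_i\to q_f$ plus colourless particles, with $q_f$ of mass $m$. They worked at NNLL with the mass-correction factor of Ref. [4], which assumes $r=m^2/Q^2\ll1$ for a hard scale $Q$. This is a poor approximation for $b\to c$. At $r=1/9$ the one-loop coefficient of the threshold logarithm is proportional to $0.373$, while its small-$r$ form gives $0.099$.

The exact mass dependence has since been resummed at NLL for these decays [5], and massive and massless resummations have been matched for related processes [6]. The cusp anomalous dimension is known at two [7] and three loops [8], so the ingredients for NNLL are available. N³LL also requires the two-loop soft function. Its behaviour is known in two limits:

- At large recoil it reduces to the shape function [9] and the boosted heavy quark jet function [10], both now known at three loops [11].
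- At small recoil it describes dipole radiation, which defines the kinetic mass [12, 13].

Two-loop soft functions and emission densities with exact velocity dependence exist for heavy quarks in the final state [14]. A decay has an incoming massive line, which changes the one-loop emission amplitude. To our knowledge its two-loop soft function at general recoil has not been given. The aim of this work is to compute it and to obtain the N³LL spectrum for any $r$.

Section 2 states the result in Mellin space and Section 3 derives it. Section 4 compares it with the two known limits. Section 5 treats the running coupling and the MP, and Section 6 contains the conclusions. Auxiliary integrals are in the Appendix.

## 2 Resummed jet distribution in Mellin space

Let $v$ and $v'$ be the velocities of $q_i$ and $q_f$ at threshold, and let $m$ be the pole mass. We define

$$
v\cdot v'=\cosh\chi,\qquad Q=me^{\chi},\qquad r=e^{-2\chi},\qquad y=1-x=\frac{m_X^2-m^2}{Q^2-m^2}.
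$$

The energy radiated in the rest frame of $q_f$ is $\omega=\mu_0y/2$, with $\mu_0=(Q^2-m^2)/m$. We consider $y\ll r$, that is $N\gg1/r$ for the moments $J_N=\int_0^1dx\,x^{N-1}J(x)$.

The coupling $a=\alpha_s/\pi$ is in the $\overline{\rm MS}$ scheme with $n_f$ massless flavours. It obeys $da/d\ln\mu^2=-b_0a^2-b_1a^3-b_2a^4-\dots$, with

$$
b_0=\tfrac{11}{12}C_A-\tfrac13T_Fn_f,\qquad b_1=\tfrac{17}{24}C_A^2-\tfrac5{12}C_AT_Fn_f-\tfrac14C_FT_Fn_f .
$$

### 2.1 Small final mass

Up to an $N$-independent constant and power corrections, we write

$$
\ln J_N=\int_0^1dx\,\frac{x^{N-1}-1}{1-x}\;\mathcal D .\tag{1}
$$

Ref. [3] multiplies the massless form factor by a correction $\delta_N$, built from the same resummation functions $A,B,D$. After rescaling $1-x\to y/r$ in $\delta_N$, all terms at the scale $Q^2y$ cancel in the product. What remains is

$$
\mathcal D_{r\ll1}=\int_{Q^2y^2}^{Q^2y^2/r}\frac{dk^2}{k^2}A[\alpha_s(k^2)]+D[\alpha_s(Q^2y^2)]+D[\alpha_s(Q^2y^2/r)] .\tag{2}
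$$

### 2.2 Arbitrary final mass

We use the standard leading-power factorization of heavy quark effective theory [7]. The spectrum is an $\omega$-independent hard factor times a soft function $S(\omega)$. Hence

$$
J_N\propto\tilde S(\tau)=\int_0^\infty d\omega\,e^{-\tau\omega}S(\omega),\qquad \tau=2N/\mu_0 .
$$

The function $\tilde S$ is a Wilson line with two cusps and is renormalized multiplicatively. With $\mu_\tau=2e^{-\gamma_E}/\tau$ and $a_\tau=a(\mu_\tau^2)$,

$$
\ln\tilde S(\tau;\mu)=C_F\big(c_1a_\tau+c_2a_\tau^2+\dots\big)-\int_{\mu_\tau^2}^{\mu^2}\frac{dk^2}{k^2}\,\Gamma_{\rm cusp}\big(a(k^2)\big).\tag{3}
$$

Here $\Gamma_{\rm cusp}=\sum_n\Gamma_na^n$ and $\Gamma_1=C_F(\chi\coth\chi-1)$. The coefficient $\Gamma_3(\chi)$ is given in closed form in Ref. [8].

For a word $w$ in the letters 0 and 1, define

$$
H_0=\chi,\qquad H_{0w}=\int_0^\chi d\theta\,H_w(\theta),\qquad H_{1w}=\int_0^\chi d\theta\,\coth\theta\,H_w(\theta).
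$$

These are combinations of harmonic polylogarithms of $r$. We also set $f_n=\coth\chi\,H_{1^n0}-1$, so that $\Gamma_1=C_Ff_0$.

**Main result.** For every $\chi>0$,

$$
c_1=f_0-2f_1,\qquad c_2=b_0\,c_b+C_A\,c_A,\qquad c_b=-4f_2-\tfrac43f_1+\tfrac19f_0,\tag{4}
$$

$$
\boxed{\begin{aligned}
c_A={}&-\tfrac{17}{36}-\tfrac12\zeta_2-4\zeta_3-\tfrac12H_{00}-4H_{010}+2H_{100}\\
&+\coth\chi\,\Big[\big(4\zeta_3-\zeta_2-\tfrac{11}{18}\big)\chi+\big(\zeta_2-\tfrac53\big)H_{10}+3H_{110}-3H_{000}\\
&\qquad\qquad+H_{1000}+3H_{0010}-2H_{0100}\Big]\\
&+\coth^2\!\chi\,\Big[\big(\zeta_2+\tfrac32\big)H_{00}+2H_{010}-3H_{0110}-2H_{1010}+3H_{0000}\Big].
\end{aligned}}\tag{5}
$$

To pass to the form (1), write $\mathcal D=\sum_n\mathcal D_n\,a^n(4\omega^2)$ and let $\partial=d/d\ln\mu_\tau^2$. Then

$$
-\frac{d\ln\tilde S}{d\ln\tau}=\tau\!\int_0^\infty\! d\omega\,e^{-\tau\omega}\mathcal D=e^{2\gamma_E\partial}\,\Gamma(1+2\partial)\,\mathcal D(a_\tau)=(1+2\zeta_2\partial^2+\dots)\mathcal D(a_\tau).
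$$

By (3), the left side equals $2\Gamma_{\rm cusp}(a_\tau)+2C_F\,\partial(c_1a_\tau+c_2a_\tau^2+\dots)$. Therefore

$$
\begin{aligned}
\mathcal D_1&=2\Gamma_1,\qquad \mathcal D_2=2\Gamma_2-2b_0C_Fc_1,\\
\mathcal D_3&=2\Gamma_3-2b_1C_Fc_1-4b_0C_Fc_2-8\zeta_2b_0^2\Gamma_1 .
\end{aligned}\tag{6}
$$

Eqs. (1) and (4)–(6) give the N³LL form factor with exact dependence on $r$.

## 3 Two-loop jet distribution in position space

### 3.1 Wilson line and one-gluon exchange

By the optical theorem, $\tilde S$ is the forward amplitude in which a colour charge arrives along $v$, moves for a finite time along $v'$, and leaves along $v$. All separations on this path are timelike, and path order coincides with time order. We can therefore work in Euclidean space, with $v\cdot v'=\cos\phi$, and set $\phi=i\chi$ at the end. For $\tau=1$ the path has three pieces:

$$
{\rm L}=\{-sv:\ s>0\},\qquad {\rm M}=\{uv':\ 0<u<1\},\qquad {\rm R}=\{v'+tv:\ t>0\}.
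$$

The reflection $x\to v'-x$ exchanges L and R and leaves each diagram's value unchanged.

Put $\xi=\cot\phi$, and define $G_w(\phi)$ like $H_w$ with $\cot$ in place of $\coth$. If $w$ has $n$ zeros, then $G_w(i\chi)=i^nH_w(\chi)$. In particular $f_n=\xi G_{1^n0}-1$.

We use Feynman gauge in $d=4-2\epsilon$. The propagator is $\mathcal N(x^2)^{-1+\epsilon}$, with $\mathcal N=\Gamma(1-\epsilon)/4\pi^{2-\epsilon}$. At $\mu=\mu_\tau$ the bare coupling $g_0$ enters through

$$
a_0=g_0^2\mathcal N=a\,(1-ab_0/\epsilon)\,e^{-\gamma_E\epsilon}\,\Gamma(1-\epsilon).
$$

Non-abelian exponentiation [15] and the position-space Feynman rules [7, 16] give

$$
\ln\tilde S_{\rm bare}=-C_Fa_0K(\epsilon)+C_Fa_0^2\Big[-\frac\kappa2\,\Pi\,K(2\epsilon)+\frac{C_A}2\,(T-X)\Big],\tag{7}
$$

$$
\kappa=\frac1{2\epsilon(1-2\epsilon)},\qquad \Pi=\frac{(5-3\epsilon)C_A-4(1-\epsilon)T_Fn_f}{3-2\epsilon}.
$$

The term with $\Pi$ is the gluon self-energy, whose longitudinal part is a total derivative along the path. The remaining quantities are ordered path integrals:

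$$
\begin{aligned}
K(\delta)&=\int_{1<2}\frac{\dot x_1\!\cdot\dot x_2}{(x_{12}^2)^{1-\delta}},\qquad
X=\int_{1<2<3<4}\frac{\dot x_1\!\cdot\dot x_3\;\dot x_2\!\cdot\dot x_4}{(x_{13}^2x_{24}^2)^{1-\epsilon}},\\
T&=\int_{1<2<3}\big[\dot x_1\!\cdot\dot x_3\;\dot x_2\!\cdot(\partial_3-\partial_1)+\text{cyclic}\big]\,Y(x_1,x_2,x_3).
\end{aligned}
$$

The three-gluon star is $Y=\mathcal N\int d^dx\prod_i|x-x_i|^{-2+2\epsilon}$. It satisfies $-\Box_3Y=(x_{13}^2x_{23}^2)^{-1+\epsilon}$.

We label a chord between different pieces by its angle $\theta\in(0,\phi)$ to $v$, and define

$$
\rho=\frac{\sin\phi}{\sin\theta},\qquad \sigma=\frac{\sin(\phi-\theta)}{\sin\theta},\qquad \nu=\cot\theta-\xi=\frac{\sigma}{\sin\phi}.
$$

The two kinds of chord starting on L are as follows.

- An LM chord ending at $uv'$ has length $u\rho$ and starts at $s=u\sigma$. Its measure in $K(\delta)$ is $\xi\rho^{2\delta}u^{2\delta-1}du\,d\theta$.
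- An LR chord has length $\rho$ and starts at any $s\in(0,\sigma)$. Its measure is $\rho^{2\delta}ds\,d\theta/\sin\phi$.

Let $E(\delta)=\int_0^\phi\rho^{2\delta}d\theta=\sum_n(2\delta)^nG_{1^n0}$. The contributions to $K$ are $-1/[2\delta(1-2\delta)]$ from MM, $\xi E/2\delta$ from each of LM and MR, and $-1/2\delta-\xi E$ from LR. The LL and RR terms are scaleless. The sum is

$$
K(\delta)=\frac{1-\delta}{\delta}\,U(\delta),\qquad U(\delta)=\xi E(\delta)-\frac1{1-2\delta}=\sum_n(2\delta)^nf_n .\tag{8}
$$

### 3.2 Crossed gluons

There are fifteen ways to place four ordered points on the path. Two are scaleless, and reflection pairs up ten of the others:

$$
X=X_{\rm MMMM}+X_{\rm LLRR}+X_{\rm LMMR}+2\,(X_{\rm LLLM}+X_{\rm LMMM}+X_{\rm LLLR}+X_{\rm LLMM}+X_{\rm LLMR}).
$$

A gluon on L that straddles the point $s$ gives the factor $\kappa s^{2\epsilon}$. A gluon on M that straddles $u$ gives $\kappa[u^{2\epsilon}+(1-u)^{2\epsilon}-1]$. The integrations over positions are then elementary.

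Write $\iint$ for the integral over $0<\theta_1<\theta_2<\phi$, and let $B_\epsilon=\Gamma(1+2\epsilon)^2/\Gamma(1+4\epsilon)$. Expanding with the integrals in the Appendix and dropping $O(\epsilon)$, we find

$$
\begin{aligned}
X_{\rm MMMM}&=-\frac1{(1-2\epsilon)^2}\Big[\frac1{4\epsilon(1-4\epsilon)}+\frac{B_\epsilon}{4\epsilon^2}\Big]=-\frac1{4\epsilon^2}-\frac5{4\epsilon}-5+\zeta_2,\\[4pt]
X_{\rm LLLM}+X_{\rm LMMM}&=\frac{\kappa\xi}{4\epsilon}\Big[\int_0^\phi(\rho\sigma)^{2\epsilon}d\theta+(2B_\epsilon-1)E(\epsilon)\Big]\\
&=\xi\Big[\frac{\phi}{4\epsilon^2}+\frac{\phi+G_{10}}{2\epsilon}+\phi+G_{10}+G_{110}-G_{000}\Big],\\[4pt]
X_{\rm LLLR}&=\frac{\kappa}{1+2\epsilon}\int_0^\phi\nu\,(\rho\sigma)^{2\epsilon}d\theta=-\frac1{8\epsilon^2}-\frac{\xi\phi}{2\epsilon}-\frac12-\zeta_2+G_{00}-\xi G_{10},\\[4pt]
X_{\rm LLMM}&=\frac{\xi^2}{8\epsilon^2}\iint(\rho_1\rho_2)^{2\epsilon}\big[1-(\sigma_2/\sigma_1)^{2\epsilon}\big]\\
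&=\xi^2\Big[\frac{G_{010}}{2\epsilon}+3G_{0110}+2G_{1010}+3G_{0000}-2\zeta_2G_{00}\Big],\\[4pt]
X_{\rm LLMR}&=\xi\iint\nu_2\Big[2+\ln\frac{\sigma_1}{\sigma_2}\Big]=\xi\,[2G_{10}+\zeta_2\phi-2G_{000}]-2\xi^2[G_{00}+G_{010}],\\[4pt]
X_{\rm LLRR}&=\iint\nu_2^2(\rho_1\rho_2)^{2\epsilon}=-\frac1{4\epsilon}+\frac12-G_{00}-\xi\,[\phi+2G_{10}]+\xi^2G_{00},\\[4pt]
X_{\rm LMMR}&=\xi^2\phi^2\int_{0<u<u'<1}\frac{du\,du'}{u'(1-u)}=2\zeta_2\,\xi^2G_{00}.
\end{aligned}
$$

The total is

$$
X=\frac{f_0}{2\epsilon^2}+\frac1\epsilon\Big(\xi G_{10}+\xi^2G_{010}-\frac32\Big)+X_0,\tag{9}
$$

$$
\begin{aligned}
X_0={}&-\tfrac{11}2-\zeta_2+G_{00}+\xi\,[(1+2\zeta_2)\phi+2G_{10}+2G_{110}-6G_{000}]\\
&+\xi^2[-(3+2\zeta_2)G_{00}-4G_{010}+6G_{0110}+4G_{1010}+6G_{0000}].
\end{aligned}
$$

It vanishes at $\phi=0$, as it must for a straight line.

### 3.3 Three-gluon vertex: two gluons on one piece

At least two of the three points have the same tangent. Call them $x_<$ and $x_>$ according to their order. The integrand of $T$ reduces to $\pm e_\perp\cdot(\partial_>-\partial_<)Y$, where $e_\perp$ is the part of the third tangent orthogonal to the common one. The sign is plus when the third point lies between the other two. Thus

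$$
T=2T_2+T_3,\qquad T_2=T_{\rm LLM}+T_{\rm LMM},\qquad T_3=T_{\rm LMR}.
$$

We compute both terms from Laplace equations, a device also used for other loop and Wilson line integrals [17].

Fix a straight piece and a point $x$ at transverse displacement $\vec h$ from it. Measure the coordinate $z\in(z_0,z_1)$ along the piece from the foot of $x$, and put $p(z)=(z^2+h^2)^{-1+\epsilon}$. By axial symmetry, the ordered integral of $(\partial_>-\partial_<)_\perp Y$ over the piece has the form $\vec h\,\psi(x)$. It obeys

$$
-\Box(\vec h\,\psi)=\vec h\,j,\qquad\text{equivalently}\qquad -\Box_{d+2}\,\psi=j .
$$

Use the identity $2(1-\epsilon)h^2(z^2+h^2)^{-2+\epsilon}=(zp)'+(1-2\epsilon)p$. Its last term cancels by antisymmetry, which leaves

$$
h^2j=[z_0p(z_0)+z_1p(z_1)]\int_{z_0}^{z_1}p\,dz+\frac{(z^2+h^2)^{-1+2\epsilon}}{1-2\epsilon}\bigg|_{z_0}^{z_1}.\tag{10}
$$

The field $\psi_{\rm L}$ is homogeneous of degree $-2+4\epsilon$, so

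$$
T_{\rm LLM}=-\frac{\sin^2\phi}{4\epsilon}\,\psi_{\rm L}(v'),\qquad T_{\rm LMM}=\sin^2\phi\int_0^\infty ds\,s\,\psi_{\rm M}(-sv).
$$

Eq. (10) gives $h^2j_{\rm L}(v')=-U(\epsilon)$. Write $\Box_{d+2}$ in polar coordinates about the cusp, and for $T_{\rm LMM}$ integrate by parts in $s$. The result is

$$
(\mathcal L+8\epsilon^2)\,T_{\rm LLM}=-\frac{U(\epsilon)}{4\epsilon},\qquad \mathcal L\,T_{\rm LMM}=-\int_0^\infty ds\,s\,h^2j_{\rm M}(-sv),
$$

$$
\mathcal L=\partial_\phi^2-2\epsilon\,\xi\,\partial_\phi-\frac{2(1-2\epsilon)}{\sin^2\phi}.
$$

As $s\to0$, $h^2j_{\rm M}\to s^{-2+4\epsilon}U(\epsilon)$. At $\epsilon=0$, with $s=\sigma(\theta)$, Eq. (10) becomes

$$
s^2h^2j_{\rm M}=\Big[1-\frac{\sin^2(\phi-\theta)}{\sin^2\phi}\Big]f_0(\theta).
$$

Subtracting the small-$s$ behaviour on $s<1$ and integrating by parts, we obtain

$$
\int_0^\infty ds\,s\,h^2j_{\rm M}=\frac{U(\epsilon)}{4\epsilon}+\int_0^\phi d\theta\,[f_0'(\theta)\ln\sigma-\nu f_0(\theta)]=\frac{U(\epsilon)}{4\epsilon}+G_{00}+\xi(G_{10}-\phi).
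$$

Since $T_{\rm LLM}$ has only a simple pole, the $8\epsilon^2$ term can be dropped. Hence

$$
\mathcal L\,T_2=-\frac{U(\epsilon)}{2\epsilon}-G_{00}-\xi(G_{10}-\phi)+O(\epsilon).\tag{11}
$$

The field $\vec h\,\psi$ is smooth off the piece and integrable along it. It enters $T_2$ projected on a vector of length $\sin\phi$, so $T_2$ vanishes at $\phi=0$ and $\phi=\pi$. At $\epsilon=0$ the homogeneous solutions are $\xi$ and $f_0$, and no nonzero combination is bounded at both ends. The solution of (11) is therefore unique.

To find it, we use three identities, each checked by differentiation:

$$
\mathcal L\,(\xi-\partial_\phi)=(\xi-\partial_\phi)\,\partial_\phi\,(\partial_\phi-2\epsilon\xi),\qquad (\xi-\partial_\phi)E(\epsilon)=(1-2\epsilon)U(\epsilon),
$$

$$
\mathcal L\big|_{\epsilon=0}\,[G_{100}-\xi(G_{0100}+G_{000})]=G_{00}.
$$

The solutions that vanish at $\phi=0$ are then

$$
\begin{aligned}
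T_2&=(\xi-\partial_\phi)F-G_{100}+\xi(G_{0100}+G_{000}),\\
F&=k\,E(\epsilon)-\frac{G_{000}}{2\epsilon}-G_{000}-G_{1000}-2G_{0010},
\end{aligned}
$$

with $k$ constant. At $\phi=\pi$ the coefficient of $\xi$ must vanish. Eq. (A4) then gives $k=\zeta_2/2\epsilon+5\zeta_3/2$, so that

$$
\begin{aligned}
T_2={}&\frac{\zeta_2f_0-\xi G_{000}+G_{00}}{2\epsilon}+\frac52\zeta_3f_0+G_{00}+2G_{010}-G_{100}\\
&+\xi\,[\zeta_2(G_{10}-\phi)+G_{000}-G_{1000}-2G_{0010}+G_{0100}].
\end{aligned}\tag{12}
$$

### 3.4 Three-gluon vertex: one gluon on each piece

The remaining term is

$$
T_3=\int ds\,du\,dt\;(v'-v\cos\phi)\cdot(\partial_3-\partial_1)\,Y(-sv,\,uv',\,v'+tv).
$$

It is finite at $\epsilon=0$. At large distances the three points become collinear, and the transverse derivative supplies an extra suppression. Define

$$
Y_n=\int_0^\infty\! dt\int_0^1\! du\;u^n\,Y(0,uv',v'+tv),\qquad Y_*=\int_0^\infty\! dt\;Y(0,v',v'+tv),
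$$

and, for $\epsilon<0$,

$$
I=\int ds\,du\,dt\;Y(-sv,uv',v'+tv),\qquad I_*=\int ds\,dt\;Y(-sv,v',v'+tv).
$$

The terms of $T_3$ along $v$ are total derivatives in $s$ and $t$, and give $2Y_0\cos\phi$. For a segment of length $\tau$, $I$ scales as $\tau^{1+4\epsilon}$. Differentiating in $\tau$ gives $\int v'\!\cdot\partial_3Y=(1+4\epsilon)I-I_*$. By reflection, $-v'\!\cdot\partial_1$ contributes the same amount. Thus

$$
T_3=2Y_0\cos\phi+2\,[(1+4\epsilon)I-I_*].
$$

Now rescale the distance $\sin\phi$ between the parallel lines L and R to one. Apart from a factor $\sin^{4\epsilon}\phi$, the integrals $I$ and $I_*$ then depend on $\phi$ only through the upper limit $\theta<\phi$ on the chord angles. It follows that

$$
I'=4\epsilon\xi I+\frac{2Y_1}{\sin\phi},\qquad I_*'=4\epsilon\xi I_*+\frac{Y_*}{\sin\phi}.
$$

The combination $(1+4\epsilon)I-I_*$ is finite, so at $\epsilon=0$

$$
T_3'=2\,(Y_0\cos\phi)'+\frac{4Y_1-2Y_*}{\sin\phi},\qquad T_3(0)=0.\tag{13}
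$$

Each of $Y_*,Y_0,Y_1$ is the integral along R of a field $\Phi$ that is axially symmetric about M. In four dimensions such an integral satisfies

$$
\Big(\sin\phi\int_0^\infty dt\,\Phi\Big)''=\sin\phi\int_0^\infty dt\,t^2\,\Box\Phi .
$$

The Laplacian removes the vertex integration in $Y$. With $t=\sigma(\theta)$ we get

$$
\begin{aligned}
(Y_*\sin\phi)''&=-\phi,\\
(Y_0\sin\phi)''&=-\int_0^\phi\theta\,\nu\,d\theta=\xi G_{00}-G_{10},\\
(Y_1\sin\phi)''&=-\int_0^\phi\sigma^2\Big[\theta\cot(\phi-\theta)-\ln\frac\rho\sigma\Big]d\theta\\
&=\phi+(\phi^2-\zeta_2)\sin2\phi+2G_{10}\cos2\phi .
\end{aligned}
$$

The star $Y$ is only logarithmically singular at coincident points, so all three functions are bounded on $[0,\pi]$. This fixes the integration constants:

$$
\begin{aligned}
Y_*\sin\phi&=\zeta_2\phi-G_{000},\\
Y_0\sin\phi&=G_{0100}-G_{0010}+\tfrac32\zeta_3\phi,\\
Y_1&=G_{10}\sin\phi+(\tfrac12\zeta_2-G_{00})\cos\phi .
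\end{aligned}
$$

Integration of (13) gives

$$
T_3=(2\zeta_2+3\zeta_3)f_0+4G_{010}-2G_{100}+2\xi\,(G_{0100}-G_{0010}-G_{000}).\tag{14}
$$

### 3.5 Renormalization

From (12) and (14), $T=(\zeta_2f_0-\xi G_{000}+G_{00})/\epsilon+T_0$, where

$$
\begin{aligned}
T_0={}&8\zeta_3f_0-2\zeta_2+2G_{00}+8G_{010}-4G_{100}\\
&+\xi\,[2\zeta_2G_{10}-2G_{1000}-6G_{0010}+4G_{0100}].
\end{aligned}
$$

Insert this, (8) and (9) into (7), and eliminate $T_Fn_f$ in favour of $b_0$. The result is

$$
\ln\tilde S_{\rm bare}=a\Big[-\frac{\Gamma_1}\epsilon+C_Fc_1\Big]+a^2\Big[\frac{b_0\Gamma_1}{2\epsilon^2}-\frac{\Gamma_2}{2\epsilon}+C_F(b_0c_b+C_Ac_A)\Big].
$$

Here $c_1$ and $c_b$ are as in (4), and

$$
\frac{\Gamma_2}{C_F}=\Big[\tfrac53b_0+(\tfrac13-\zeta_2)C_A\Big]f_0+C_A\Big[\tfrac12-G_{00}-\xi(G_{10}-G_{000})+\xi^2G_{010}\Big],\tag{15}
$$

$$
c_A=4f_2-\tfrac23f_1-\tfrac19f_0+\tfrac12(T_0-X_0).\tag{16}
$$

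The double pole is the one required by the renormalization group, and (15) is the known two-loop cusp anomalous dimension [7]. Subtracting the poles and setting $\phi=i\chi$ turns (16) into (5). This completes the derivation.

## 4 Large and small recoil

Neither limit was used in Section 3, so both are independent checks.

### 4.1 Large recoil

Up to terms of order $r\ln^kr$, the Appendix gives

$$
\begin{aligned}
c_1&=-\chi^2+\chi+1-\zeta_2,\\
c_b&=-\tfrac23\chi^3-\tfrac23\chi^2+(\tfrac19-2\zeta_2)\chi+\tfrac{47}9-\tfrac23\zeta_2-\zeta_3,\\
c_A&=(\tfrac12\zeta_2-\tfrac13)\chi^2+(\tfrac94\zeta_3-\tfrac12\zeta_2-\tfrac{11}{18})\chi-\tfrac{17}{36}-\tfrac43\zeta_2-\tfrac74\zeta_3+\tfrac{45}{16}\zeta_4 .
\end{aligned}\tag{17}
$$

In this limit $\tilde S$ should factorize [18] into the shape function $\tilde s$, with scale $\mu_\tau e^{-\chi}$, and the jet function $\tilde B$, with scale $\mu_\tau$. Every $\chi$-dependent term of (17) agrees with $\ln\tilde s(L=-\chi)$ of Ref. [9]. The constants that follow from Ref. [9] and from the Laplace transform of Eq. (39) of Ref. [10] are:

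| | $\ln\tilde s$ | $\ln\tilde B$ |
|---|---|---|
| $c_1$ | $-\frac54\zeta_2$ | $1+\frac14\zeta_2$ |
| $c_b$ | $\frac1{54}-\frac78\zeta_2-\frac{11}{12}\zeta_3$ | $\frac{281}{54}+\frac5{24}\zeta_2-\frac1{12}\zeta_3$ |
| $c_A$ | $-\frac{29}{108}-\frac{13}8\zeta_2-\frac98\zeta_3+\frac{107}{32}\zeta_4$ | $-\frac{11}{54}+\frac7{24}\zeta_2-\frac58\zeta_3-\frac{17}{32}\zeta_4$ |

Each row sums to the corresponding constant in (17).

We can also compare with (2), using the coefficients of Ref. [3] and the same $n_f$ in all terms. The order $a$ and the logarithms of $r$ at order $a^2$ agree with (6). A constant remains:

$$
\mathcal D-\mathcal D_{r\ll1}\to a^2C_F\Big[C_A\Big(\tfrac{11}6\zeta_2+\tfrac72\zeta_3-\tfrac{301}{54}\Big)+T_Fn_f\Big(\tfrac{46}{27}-\tfrac23\zeta_2\Big)\Big].
$$

The second function $D$ in (2) therefore differs from the first at NNLL. This difference is already implicit in Refs. [9, 10].

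### 4.2 Small recoil

At order $\chi^2$,

$$
c_1=-\tfrac59\chi^2,\qquad c_b=-\tfrac{67}{27}\chi^2,\qquad c_A=\big(\tfrac43\zeta_3+\tfrac49\zeta_2-\tfrac{14}9\big)\chi^2 .
$$

At this order $S(\omega)=\mathcal D/\omega$ for $\omega>0$. The binding energy that defines the kinetic mass [12, 13] is then

$$
\bar\Lambda(\mu)=\lim_{\chi\to0}\frac2{\chi^2}\int_0^\mu d\omega\,\mathcal D .
$$

Write $\Gamma_3=C_F\hat\Gamma_3\chi^2+O(\chi^4)$ and expand in $a=a(4\mu^2)$. Eq. (6) gives

$$
\begin{aligned}
\frac{\bar\Lambda}{\frac43C_F\mu}={}&a+a^2\Big[\tfrac{16}3b_0+\big(\tfrac{13}{12}-\zeta_2\big)C_A\Big]\\
&+a^3\Big[3\hat\Gamma_3+\tfrac{11}3b_1+\big(\tfrac{326}9-4\zeta_2\big)b_0^2+\big(\tfrac{41}3-\tfrac{20}3\zeta_2-8\zeta_3\big)b_0C_A\Big].
\end{aligned}
$$

The small-angle limit of Ref. [8] is

$$
\begin{aligned}
\hat\Gamma_3={}&C_A^2\Big(\tfrac{473}{288}-\tfrac{85\pi^2}{324}+\tfrac{\pi^4}{72}+\tfrac{5\zeta_3}{72}\Big)+C_AT_Fn_f\Big(\tfrac{5\pi^2}{81}-\tfrac{389}{648}-\tfrac{7\zeta_3}{18}\Big)\\
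&+C_FT_Fn_f\Big(\tfrac{\zeta_3}3-\tfrac{55}{144}\Big)-\tfrac1{81}T_F^2n_f^2 .
\end{aligned}
$$

The coefficient of $C_F\mu a^3$ in $\bar\Lambda$ becomes

$$
\begin{aligned}
&C_A^2\Big(\tfrac{130867}{1944}-\tfrac{511\pi^2}{162}-\tfrac{19\zeta_3}2+\tfrac{\pi^4}{18}\Big)+C_AT_Fn_f\Big(\tfrac{104\pi^2}{81}-\tfrac{19453}{486}+2\zeta_3\Big)\\
&\qquad+C_FT_Fn_f\Big(\tfrac{4\zeta_3}3-\tfrac{11}4\Big)+T_F^2n_f^2\Big(\tfrac{1292}{243}-\tfrac{8\pi^2}{81}\Big).
\end{aligned}
$$

This agrees term by term with the direct three-loop calculation, Eq. (4) of Ref. [13].

## 5 Running coupling and physical space

### 5.1 The N³LL form factor

With a frozen coupling, (3) gives the pure power $J_N\propto N^{-2\Gamma_{\rm cusp}}$. For $r\to0$ its leading exponent is $aC_F\ln r$, as found in Ref. [3].

For a running coupling, set $a=a(\mu^2)$, $\bar b_i=b_i/b_0$ and

$$
\ell=1-b_0a\ln\frac{\mu^2}{\mu_\tau^2}=2b_0a\ln\frac{N_L}N,\qquad N_L=\frac{\mu_0}\mu\,e^{1/(2b_0a)-\gamma_E}.
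$$

The integral term in (3) equals $-\eta\ln(a_\tau/a)-p_1(a_\tau-a)-p_2(a_\tau^2-a^2)+\dots$, where

$$
\eta=\frac{\Gamma_1}{b_0},\qquad p_1=\frac{\Gamma_2-\bar b_1\Gamma_1}{b_0},\qquad p_2=\frac{\Gamma_3-\bar b_1\Gamma_2+(\bar b_1^2-\bar b_2)\Gamma_1}{2b_0}.
$$

Insert the three-loop running coupling,

$$
a_\tau=\frac a\ell-\frac{a^2\bar b_1\ln\ell}{\ell^2}+\frac{a^3}{\ell^3}\big[\bar b_1^2(\ln^2\ell-\ln\ell+\ell-1)+\bar b_2(1-\ell)\big]+\dots
$$

This gives $J_N\propto\exp(g_2+ag_3+a^2g_4)$, with no double-logarithmic term and

$$
\begin{aligned}
g_2={}&\eta\ln\ell,\qquad g_3=p_1+\frac{\eta\bar b_1\ln\ell+C_Fc_1-p_1}{\ell},\\
g_4={}&p_2+\frac1{\ell^2}\Big\{C_Fc_2-p_2-(C_Fc_1-p_1)\,\bar b_1\ln\ell\\
&\qquad\qquad-\eta\Big[\bar b_1^2\big(\tfrac12\ln^2\ell-\ln\ell+\ell-1\big)+\bar b_2(1-\ell)\Big]\Big\}.
\end{aligned}\tag{18}
$$

The function $g_4$ is the new N³LL term.

### 5.2 Minimal Prescription

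The form factor (18) is analytic except on the cuts $N\le0$ and $N\ge N_L$. The MP contour crosses the real axis between them and bends to the left [2].

On the upper edge of the left cut, $N=te^{i\pi}$, we have $\ell=2b_0a\,[\ln(N_L/t)-i\pi]$. Hence $|\ell|\ge2\pi b_0a$, the functions $g_3$ and $g_4$ are bounded, and

$$
|J_N|\le{\rm const}\,(1+|\ln t|)^\eta .
$$

The same growth bound holds for large and small $|N|$, so the arcs at infinity and around the origin do not contribute. Collapsing the contour onto the cut gives

$$
J(x)=-\frac1\pi\int_0^\infty dt\;x^{t}\;{\rm Im}\,J_{N=te^{i\pi}},\qquad 0<x<1.\tag{19}
$$

This real integral converges absolutely for every recoil. With (18) it is the N³LL spectrum in the MP. It represents the physical spectrum for $\Lambda_{\rm QCD}\ll\omega\ll m$.

For $b\to c$, Eqs. (18) and (19) apply as they stand. For $t\to b$, $\chi$ is itself a large logarithm, and one should write

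$$
\tilde S=\tilde s\,\tilde B\,e^{\mathcal R},
$$

evolving $\tilde s$ and $\tilde B$ from their own scales [9–11]. The remainder $\mathcal R$ contains all powers of $r$. It is given by (18), with $c_n$ and $\Gamma_n$ replaced by their differences from the large-$\chi$ polynomials. The factor $\tilde s$ adds a Landau singularity at $N\sim Q/\Lambda_{\rm QCD}$. This also lies on the positive axis, and the MP contour passes to its left.

## 6 Conclusions

We have computed the two-loop soft function for inclusive heavy-to-heavy decays at arbitrary recoil, Eqs. (4) and (5). It raises the MP spectra of Ref. [3], in the region $y\ll r$, from NNLL at small $r$ to N³LL at any $r$. One expression connects the kinetic mass to the shape and jet functions, and it agrees with the independent calculations of both limits.

The result holds at leading power and determines the shape of the threshold spectrum. Its normalization requires the process-dependent hard factor, which we have not computed. A comparison with data also requires non-perturbative corrections and matching to the region $y\gtrsim r$, where the massive jet function of Ref. [19] enters.

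## Appendix

Single integrals run over $0<\theta<\phi$ unless limits are shown. The basic identity is

$$
\cot\theta\,\cot(\phi-\theta)=1+\xi\,[\cot\theta+\cot(\phi-\theta)].\tag{A1}
$$

**Integrals with one logarithm.** Let $\mathcal M_w=\int[G_w(\theta)-G_w(\phi)]\cot(\phi-\theta)\,d\theta$. Integration by parts gives $\int G_w'\ln\sigma=\mathcal M_w+G_{1w}$. Differentiation in $\phi$, with (A1), gives

$$
\mathcal M_0=-G_{10},\qquad \mathcal M_{0w}'=\mathcal M_w-\xi G_{0w},\qquad \mathcal M_{1w}'=\xi\mathcal M_w+G_{0w},
$$

with $\mathcal M_w(0)=0$. Therefore

$$
\begin{gathered}
\int\ln\sigma=0,\qquad \int\theta\ln\sigma=-G_{010},\qquad \int\theta\cot\theta\,\ln\sigma=G_{000},\\
\int G_{10}(\theta)\ln\sigma=G_{0000}-G_{0110}.
\end{gathered}\tag{A2}
$$

Eq. (A1) also gives $\int f_0'\ln\sigma=\int f_0\cot\theta+G_{00}$.

**Integrals with two logarithms.** Put $\bar\rho=\rho(\phi-\theta)=\rho/\sigma$. By (A1), $\int\cot\theta\ln\bar\rho$ has derivative $-\phi$, and it equals $\zeta_2$ at $\phi=0$. Hence

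$$
\int\cot\theta\,\ln\bar\rho=\zeta_2-G_{00}.
$$

One more differentiation in $\phi$ verifies $\int\ln\rho\ln\bar\rho=2G_{110}-\zeta_2\phi+G_{000}$. The symmetry $\theta\to\phi-\theta$ then yields

$$
\begin{aligned}
\int\ln\rho\ln\sigma&=\tfrac12\int\ln^2\sigma=\zeta_2\phi-G_{000},\\
\int\theta\ln\rho\ln\sigma&=\zeta_2G_{00}-2G_{0000}-G_{0110}-G_{1010}.
\end{aligned}\tag{A3}
$$

**Double integrals.** With $\Delta=\ln(\sigma_1/\sigma_2)$, Eqs. (A2) and (A3) give

$$
\begin{gathered}
\iint\Delta=2G_{010},\qquad \iint\Delta^2=4\zeta_2G_{00}-8G_{0000},\qquad \iint\Delta\cot\theta_2=\zeta_2\phi-2G_{000},\\
\iint\Delta\ln(\rho_1\rho_2)=6G_{0110}+4G_{1010}+2G_{0000}-2\zeta_2G_{00}.
\end{gathered}
$$

The long-distance poles are extracted with $\int\cot\theta\,\rho^{2\delta}=-1/2\delta$.

**Source of $Y_1$.** Using $\nu\cot(\phi-\theta)=1+\xi\cot\theta$ and one integration by parts,

$$
\int\nu^2[\theta\cot(\phi-\theta)-\ln\bar\rho]=2(1-\xi^2)G_{10}+2\xi(\zeta_2-\phi^2)-\phi(1+\xi^2).
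$$

**Values at $\phi=\pi$.** The series $\cot\theta=2\sum_{n\ge1}\sin2n\theta$ gives $\int_0^\pi\theta^2(\pi-\theta)\cot\theta\,d\theta=-\frac32\pi\zeta_3$. It follows that

$$
G_{0010}(\pi)=-G_{0100}(\pi)=\tfrac34\pi\zeta_3,\qquad (\zeta_2G_{10}-G_{1000})(\pi)=-\tfrac14\pi\zeta_3 .\tag{A4}
$$

**Evaluation of $H_w$.** All functions in (5) reduce to the single integrals

$$
H_{1^n0^{k+1}}=\frac1{n!\,k!}\int_0^\chi d\theta\;\theta^k\ln^n\frac{\sinh\chi}{\sinh\theta}
$$

through the shuffle relations

$$
\begin{gathered}
H_{010}=\chi H_{10}-2H_{100},\qquad H_{0100}=\chi H_{100}-3H_{1000},\\
H_{0010}=\tfrac12\chi^2H_{10}-2\chi H_{100}+3H_{1000},\\
H_{0110}=\chi H_{110}-\tfrac12H_{10}^2,\qquad H_{1010}=\tfrac12H_{10}^2-2H_{1100}.
\end{gathered}
$$

For $\chi\to\infty$,

$$
\begin{gathered}
H_{10}\to\tfrac12\chi^2+\tfrac12\zeta_2,\qquad H_{100}\to\tfrac16\chi^3+\tfrac14\zeta_3,\qquad H_{110}\to\tfrac16\chi^3+\tfrac12\zeta_2\chi+\tfrac14\zeta_3,\\
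H_{1000}\to\tfrac1{24}\chi^4+\tfrac18\zeta_4,\qquad H_{1100}\to\tfrac1{24}\chi^4+\tfrac14\zeta_3\chi-\tfrac3{16}\zeta_4 .
\end{gathered}
$$
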